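\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\OPTp}{\mathsf{OPT}^+}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Hidden Reservations for Online Unit-density\\ Multiple Knapsack Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online unit-density multiple knapsack problem of Ma, Simchi-Levi, and Zhao. Each arriving item has its own size in each knapsack, and must immediately be packed whole or rejected. The goal is to maximize the total size packed. Their results, together with the best known AdWords algorithm, place the competitive ratio between $0.252$ and $0.4605$.

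We give a $0.32$-competitive randomized algorithm, whose guarantee holds even against the optimal fractional packing. This exceeds $(1-1/e)/2\approx0.316$, the most that their reduction to AdWords could ever certify. The algorithm auctions each item, and each knapsack bids in a way that hides whether it is being kept empty for a large item.

We also lower the upper bound to $1-1/\sqrt e\approx0.3935$ relative to the optimal fractional packing, and to $0.4329$ relative to the optimal integer packing. The bound $1-1/\sqrt e$ is attained in the limit when every knapsack comes in many identical copies. The exact ratio for general instances remains open.
\end{abstract}

\section{Introduction}

A wholesaler holds several stocks of a product and receives orders one at a time. Each order specifies how much it would draw from each stock. The wholesaler must either fill it in full from one stock or turn it down, and wishes to move as much stock as possible. \citet{MSZ} model this as an online unit-density knapsack problem. Following them, we call the stocks \emph{knapsacks} and the orders \emph{items}.

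For one knapsack, the problem is settled. The best competitive ratio is $1/2$ \citep{BKKR,HKM}. The best ratio of a random threshold policy is $3/7$ or approximately $0.4324$, depending on the offline benchmark \citep{MSZ}. For multiple knapsacks the known bounds are far apart, and this paper improves both of them. The following example shows where the difficulty comes from.

\begin{example}[Small orders first]\label{exa:small}
There are many knapsacks of capacity $1$, and each is offered its own item of tiny size $\eps$. Since the sequence might stop here, a $c$-competitive algorithm must accept a fraction $c$ of these items in expectation. Next come items of size $1$, each compatible with several knapsacks. Only the knapsacks that refused their tiny item are of any use now. A good algorithm must therefore keep some knapsacks empty at random, and steer the large items toward them.
\end{example}

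\subsection{Multi-Knapsack Problem and Route-then-Accept Policies}

\citet{MSZ} separate the decision into two steps. An algorithm for the AdWords problem, in which items may be truncated, routes the item to a knapsack. A single-knapsack policy then accepts or discards it. If the first algorithm is $\Gamma_{\mathsf{AW}}$-competitive and the second is $\Gamma_{\mathsf{SK}}$-competitive against the fractional packing, then their Theorem~6 gives the ratio $\Gamma_{\mathsf{AW}}\Gamma_{\mathsf{SK}}$. This yields $3/14$ with greedy routing and threshold policies, and $0.2508$ with the algorithms of \citet{HZZ} and \citet{HKM}. Substituting the $0.504$-competitive AdWords algorithm of \citet{CHS} gives $0.252$, the best previous guarantee that we know of.

This approach has a ceiling. Since $\Gamma_{\mathsf{AW}}\le1-1/e$ \citep{KVV} and $\Gamma_{\mathsf{SK}}\le1/2$, the product is always below $0.3161$. One source of loss is visible in Example~\ref{exa:small}: the router does not know which knapsacks stayed empty.

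\subsection{Summary of Results}

Our main result is a $0.32$-competitive algorithm for arbitrary capacities and sizes (\textbf{Theorem~\ref{thm:main}}). It draws one random number per knapsack, and evaluates a constant number of explicit formulas per knapsack for each item. The guarantee holds relative to the linear programming relaxation, and hence relative to both benchmarks of \citet{MSZ}. The algorithm is not a static threshold policy.

We then improve their upper bound of $35/76\approx0.4605$. No algorithm is better than $(1-e^{-1/2})$-competitive relative to the stronger optimum, which may truncate items (\textbf{Theorem~\ref{thm:ubfrac}}). Relative to the weaker optimum, which packs items whole, no algorithm is better than $(1-\Omega)$-competitive, where $\Omega\approx0.5671$ solves $\Omega e^{\Omega}=1$ (\textbf{Theorem~\ref{thm:ubint}}). Finally, if every knapsack comes in at least $K$ identical copies, then the optimal ratio relative to the stronger optimum tends to exactly $1-e^{-1/2}$ as $K\to\infty$ (\textbf{Theorem~\ref{thm:copies}}). Table~\ref{tbl:summary} collects these bounds.

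\begin{table}[ht]
\centering
\caption{Lower and upper bounds on the competitive ratio for multiple knapsacks.}
\label{tbl:summary}
\medskip
\small
\begin{tabular}{|l|c|c|}
\hline
 & Stronger optimum $\OPTp$ & Weaker optimum $\OPT$\\
\hline
Previously known & $[0.252,\ 0.4605]$ & $[0.252,\ 0.4605]$\\
\hline
This paper & $[\mathbf{0.32},\ \mathbf{0.3935}]$ (Thms.~\ref{thm:main}, \ref{thm:ubfrac}) & $[\mathbf{0.32},\ \mathbf{0.4329}]$ (Thms.~\ref{thm:main}, \ref{thm:ubint})\\
\hline
This paper, $K\to\infty$ copies & exactly $1-e^{-1/2}$ (Thms.~\ref{thm:ubfrac}, \ref{thm:copies}) & at least $1-e^{-1/2}$ (Thm.~\ref{thm:copies})\\
\hline
\end{tabular}
\end{table}

\subsection{Related Works}

The closest work is \citet{MSZ}. From it we take the model, and the device of tracking a phantom load that counts items whether or not they are accepted. The idea of letting a knapsack either pack greedily or wait for an item that would not have fit comes from the single-knapsack algorithms of \citet{BKKR} and \citet{HKM}. When all knapsacks are identical and an item has the same size in each, \citet{CJS} analyze First Fit, and \citet{BPP} obtain the asymptotically optimal ratio $1/(1+\ln2)$. \citet{YLWR} study our model for deterministic algorithms, whose ratio vanishes as item sizes approach the capacities.

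Our algorithm also draws on online matching. Discounting a bid as the knapsack fills up is due to \citet{MSVV}, with a primal--dual analysis by \citet{BJN}. Perturbing bids by a random seed is the idea of \textsf{RANKING} \citep{KVV,AGKM}. We use the randomized primal--dual method of \citet{DJK}, in the language of prices and utilities as in \citet{EFFS}. That method runs into trouble when a bidder can win several items of different sizes, because its early wins may strengthen its later competitors \citep{Udw,Vaz}. The new ingredient here is a bidding rule that avoids this problem without any monotonicity property.

For AdWords with general bids, the competitive ratio is at least $0.504$ \citep{CHS}, and \citet{PZ} recently showed that it is strictly below $1-1/e$. Our upper bounds use the upper-triangular instance of \citet{KVV}; see \citet{MS} for versions of it with several item values. The instance behind Theorem~\ref{thm:ubint} is that of \citet{MSZ}, who evaluate it for four knapsacks, whereas we analyze it for any number. The averaging argument in Lemma~\ref{lem:triangle} is standard, and appears for example in \citet{PZ}.

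\subsubsection*{Roadmap.}
Section~\ref{sec:alg} defines the model, explains our techniques, and presents the $0.32$-competitive algorithm. Section~\ref{sec:ub} proves the two upper bounds. Section~\ref{sec:copies} treats knapsacks with identical copies. Proofs not given in the main text are in the Appendix.

\section{Multiple Knapsacks}\label{sec:alg}

Write $[n]=\{1,\dots,n\}$. There are $N$ knapsacks with capacities $B_j>0$. Items $t\in[T]$ arrive in order, and item $t$ reveals its size $s_{tj}\in[0,B_j]$ in each knapsack $j$. A size of $0$ represents incompatibility. The algorithm either rejects the item or packs it into one knapsack $j$ that has room for it, earning $s_{tj}$. The sequence $S$ is fixed in advance and unknown to the algorithm. Let $\ALG(S)$ be the expected total size packed.

There are three benchmarks. The integer optimum $\OPT(S)$ is the value of the best feasible offline packing. The stronger optimum $\OPTp(S)$ may assign any items to a knapsack, and earns the smaller of their total size and the capacity. Finally,
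\[
\LP(S)=\max\Big\{\sum_{t,j}s_{tj}z_{tj}\ :\ \sum_jz_{tj}\le1\ \ \forall t,\quad \sum_ts_{tj}z_{tj}\le B_j\ \ \forall j,\quad z\ge0\Big\}.
\]
Scaling down the assignment to each overfull knapsack shows that $\OPT\le\OPTp\le\LP$. An algorithm is $c$-competitive relative to a benchmark if it earns at least $c$ times that benchmark on every $S$. The assumption $s_{tj}\le B_j$ loses nothing relative to $\OPT$, since larger sizes can be replaced by $0$.

We certify competitiveness by weak duality.

\begin{lemma}\label{lem:dual}
Suppose that $\alpha_t,\beta_j\ge0$ satisfy $\alpha_t+s_{tj}\beta_j/B_j\ge c\,s_{tj}$ for all $t$ and $j$. Then $\sum_t\alpha_t+\sum_j\beta_j\ge c\cdot\LP(S)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Multiply each inequality by $z_{tj}$, sum over $t$ and $j$, and apply the two constraints of the linear program.
\end{proof}

\subsection{Techniques for Hiding a Reservation}\label{sec:tech}

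We sell each item to the knapsacks in a first-price auction. The expected price of item $t$ will be $\alpha_t$. The expected profit of knapsack $j$, that is, the size it packs minus the prices it pays, will be $\beta_j$. By Lemma~\ref{lem:dual}, a knapsack that has earned little profit must keep the prices of its items high.

Example~\ref{exa:small} suggests giving each knapsack a random role. It draws a uniform seed $Y$, and is \emph{open} if $Y\le p$ and \emph{reserved} otherwise. An open knapsack packs items as they come, while a reserved one stays empty and waits. If the two roles bid differently, however, then the other knapsacks evolve differently, and future prices become correlated with $Y$ in a way that is hard to control.

We therefore make the two roles look the same. The knapsack tracks the fraction $r$ of its capacity that would remain if it had packed everything it won. On an item that fits into this phantom room, both roles place the same bid, and a reserved knapsack discards the item if it wins. On an item that does not fit, only a reserved knapsack bids, and its bid increases with $Y$. A losing bid affects nobody else. A winning bid gets the item packed, and the knapsack then retires for good. As a result, all the seeds that have not led to retirement form an interval $[0,u]$, up to its endpoint, and they all see \emph{the same history}.

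It remains to choose the bids. Let $m=p/u$ be the probability that the knapsack is open, given that it has not retired. Suppose it supports a price of $D(m,r)$ per unit size. Prices are supported only before retirement, so the relevant quantity is $uD(p/u,r)$, and any decrease in it must be paid for by profit. The top seed $u$ wins an item of relative size more than $r$, and keeps a fraction $1-D$ of its value. This suggests the equation
\begin{equation}\label{eqn:ode}
\frac{\partial}{\partial u}\big[u\,D(p/u,r)\big]=r\,\big(1-D(p/u,r)\big),\qquad D(1,r)=0.
\end{equation}
Its solution is
\begin{equation}\label{eqn:D}
D(m,r)=\frac{r\,(1-m^{1+r})}{1+r}=\int_m^1 r\,v^{r}\dd v,\qquad m\in(0,1],\ r\in[0,1].
\end{equation}
Indeed, with $m=p/u$, both sides of the differential equation equal $r(1+r\,m^{1+r})/(1+r)$.

The initial value $D(m,1)=(1-m^2)/2$ is the competitive ratio, so we want $m$ to be small. On the other hand, $m$ must be large enough for the open seeds to pay for the decrease in $r$. The next lemma shows that $m=3/5$ suffices, provided that we raise it slightly upon winning a large item. Its proof is in Appendix~\ref{app:step}.

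\begin{lemma}\label{lem:step}
Let $m\in[3/5,1]$ and $0\le x\le r\le1$. Put $m'=m$ if $x\le3/7$, and $m'=\max\{m,16/25\}$ if $x>3/7$. Then
\[
\big(m'-D(m,r)\big)\,x\ \ge\ D(m,r)-D(m',r-x)\ \ge\ 0.
\]
\end{lemma}

\subsection{A 0.32-Competitive Algorithm Relative to the Optimal Fractional Packing}

\begin{definition}\label{defn:alg}
Each knapsack $j$ independently draws $Y_j$ uniformly from $[0,1]$. It starts out \emph{active}, with $(p_j,u_j,r_j)=(3/5,1,1)$. When item $t$ arrives, let $x_{tj}=s_{tj}/B_j$. Call the item \emph{regular} for an active knapsack $j$ if $x_{tj}\le r_j$, and \emph{oversized} otherwise. Then proceed as follows.
\begin{enumerate}
\item Retired knapsacks bid $0$. An active knapsack $j$ bids
\[
\begin{cases}
s_{tj}\,D(p_j/u_j,r_j)&\text{if the item is regular,}\\
s_{tj}\,D(p_j/Y_j,r_j)&\text{if the item is oversized and }Y_j>p_j,\\
0&\text{if the item is oversized and }Y_j\le p_j.
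\end{cases}
\]
\item The \emph{price} $\pi_t$ is the highest bid. If $\pi_t=0$, there is no winner and the item is rejected. Otherwise the highest bidder wins, with ties going to the lowest index.
\item Suppose $j$ wins and the item is regular for $j$. If $x_{tj}>3/7$, first set $p_j\leftarrow\max\{p_j,\frac{16}{25}u_j\}$. Pack the item into $j$ if $Y_j\le p_j$, and reject it otherwise. In either case set $r_j\leftarrow r_j-x_{tj}$.
\item Suppose $j$ wins and the item is oversized for $j$. Pack the item into $j$, and retire $j$.
\item For each active knapsack $j$ that did not win and for which the item is oversized, set
\[
u_j\leftarrow\max\big\{y\in[p_j,u_j]\ :\ s_{tj}\,D(p_j/y,r_j)\le\pi_t\big\}.
\]
\end{enumerate}
\end{definition}

The maximum in Step~5 exists because $D$ is continuous and $D(1,r)=0$. The value $p_j$ never decreases, $u_j$ and $r_j$ never increase, and we always have $3/5\le p_j/u_j\le1$ and $r_j\ge0$.

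The packing is feasible. The regular items won by $j$ have total size $(1-r_j)B_j\le B_j$. If $j$ wins an oversized item, then $Y_j>p_j$ at that time, and hence at all earlier times. So $j$ is empty and the item fits, and afterwards $j$ wins nothing more.

\begin{theorem}\label{thm:main}
For every sequence $S$, the algorithm in Definition~\ref{defn:alg} satisfies
\[
\ALG(S)\ \ge\ \tfrac{8}{25}\,\LP(S)\ \ge\ 0.32\cdot\OPTp(S)\ \ge\ 0.32\cdot\OPT(S).
\]
\end{theorem}

We outline the argument here and give the complete proof in Appendix~\ref{app:main}.

\begin{proof}[Sketch Proof of Theorem~\ref{thm:main}]
Fix a knapsack $j$ and the seeds of all other knapsacks. Along the history shared by the seeds of $j$ that have not retired, follow the potential $w=u_jD(p_j/u_j,r_j)$. It starts at $8/25$ and never increases. Whenever it drops, $j$ earns an expected profit of at least $B_j$ times the drop. This follows from Lemma~\ref{lem:step} for regular items, and from \eqref{eqn:ode} for oversized items. Moreover, the expected price of item $t$ is at least $s_{tj}$ times the final value of $w$. Adding the two bounds gives the hypothesis of Lemma~\ref{lem:dual} with $c=8/25$.
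\end{proof}

\section{Upper Bounds for Multiple Knapsacks}\label{sec:ub}

Both upper bounds use the following \emph{triangular phase}. There are $n$ groups of $K$ knapsacks, all of capacity $1$. A uniformly random permutation $\sigma$ of the groups is drawn, independently of the algorithm and of any earlier items. In each round $i\in[n]$, a batch of $h$ items arrives. Each has size $q\in(1/2,1]$ in the knapsacks of groups $\sigma(i),\dots,\sigma(n)$, and size $0$ elsewhere. We call a knapsack \emph{free} if it has room for an item of size $q$. An item placed where its size is $0$ counts as rejected.

\begin{lemma}\label{lem:triangle}
Consider any randomized online algorithm, and let $A$ be the expected number of free knapsacks at the start of the triangular phase. For every $\lambda\in(0,1)$, the expected number of items accepted in the phase is at most
\[
\lambda A+hn\,(1-\lambda+\lambda\ln\lambda)+h.
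\]
\end{lemma}

The proof of Lemma~\ref{lem:triangle} is in Appendix~\ref{app:triangle}.

\subsection{A 0.3935 Upper Bound Relative to the Optimal Fractional Packing}

Call an instance \emph{$K$-replicated} if the knapsacks are partitioned into known groups, each with at least $K$ members, such that the members of a group have the same capacity and give each item the same size. Every instance is $1$-replicated.

\begin{theorem}\label{thm:ubfrac}
For every $K\ge1$, no randomized algorithm is better than $(1-e^{-1/2})$-competitive relative to $\OPTp$ on $K$-replicated instances. The same holds relative to $\LP$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ubfrac}]
Run the triangular phase on empty knapsacks, with $h=2K$ and $q=1/2+\eps$. The stronger optimum gives two items of round $i$ to each knapsack of group $\sigma(i)$, so $\OPTp=\LP=nK$. Apply Lemma~\ref{lem:triangle} with $A=nK$ and $\lambda=e^{-1/2}$. The expected number of accepted items is at most
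\[
\lambda nK+2nK\big(1-\tfrac32\lambda\big)+2K=2nK\big(1-e^{-1/2}+\tfrac1n\big).
\]
Hence, for some $\sigma$, the algorithm earns at most $(1+2\eps)(1-e^{-1/2}+1/n)\,\OPTp$. Let $\eps\to0$ and $n\to\infty$.
\end{proof}

\subsection{A 0.4329 Upper Bound Relative to the Optimal Integer Packing}

\begin{theorem}\label{thm:ubint}
Let $\Omega$ be the solution of $\Omega e^\Omega=1$. No randomized algorithm is better than $(1-\Omega)$-competitive relative to $\OPT$, where $1-\Omega<0.4329$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ubint}]
Take $n$ knapsacks of capacity $1$. The sequence begins with $n$ items, where item $j$ has size $\eps$ in knapsack $j$ and size $0$ elsewhere. These items form an instance with $\OPT=n\eps$, so a $c$-competitive algorithm accepts at least $cn$ of them in expectation.

Now append the triangular phase with $K=h=q=1$. At its start we have $A\le(1-c)n$, and the full sequence has $\OPT=n$. Apply Lemma~\ref{lem:triangle} with $\lambda=\Omega$, noting that $\ln\Omega=-\Omega$. We obtain
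\[
cn\ \le\ n\eps+\Omega(1-c)n+n(1-\Omega-\Omega^2)+1.
\]
This rearranges to $c(1+\Omega)\le1-\Omega^2+\eps+1/n$. Letting $\eps\to0$ and $n\to\infty$ gives $c\le1-\Omega$.
\end{proof}

\section{Replicated Knapsacks}\label{sec:copies}

When knapsacks come in copies, some copies can stay empty while others are in use, and no randomness is needed. In this case a combination of the bid discounting of \citet{MSVV} with First Fit matches Theorem~\ref{thm:ubfrac} in the limit.

\begin{definition}\label{defn:copies}
Let $s_{tg}$ be the size of item $t$ in the knapsacks of group $g$, and let $\ell_g$ be the fraction of the group's total capacity that is currently filled. Put $\phi(\ell)=\max\{0,\,1-e^{\ell-1/2}\}$. When item $t$ arrives, choose a group $g$ that maximizes $s_{tg}\,\phi(\ell_g)$. If the maximum is $0$, reject the item. Otherwise pack it into the lowest-indexed knapsack of group $g$ in which it fits.
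\end{definition}

\begin{theorem}\label{thm:copies}
On $K$-replicated instances with $K\ge2$, the algorithm in Definition~\ref{defn:copies} is well defined and satisfies
\[
\ALG(S)\ \ge\ e^{-1/K}\big(1-e^{-1/2}\big)\,\LP(S).
\]
Consequently, the optimal competitive ratio on these instances, relative to $\OPTp$ or to $\LP$, tends to $1-e^{-1/2}$ as $K\to\infty$.
\end{theorem}

The proof of Theorem~\ref{thm:copies} is in Appendix~\ref{app:copies}.

\section{Conclusion}

We have raised the guarantee for the online unit-density multiple knapsack problem from $0.252$ to $0.32$, which is beyond what the product of an AdWords ratio and a single-knapsack ratio can give. We have also lowered the upper bounds to $0.3935$ and $0.4329$ for the two benchmarks.

We have not determined the exact ratio for general instances. The natural conjecture is that it equals $1-e^{-1/2}$ relative to the fractional packing, which we prove only in the limit of replicated knapsacks. Our general algorithm pays for hiding its reservations, because a regular item won by a reserved knapsack is discarded even if another knapsack could use it. Passing such items on, while still controlling the effect of a seed on future prices, seems to be the main obstacle. A second question is how much more can be gained relative to the integer packing, whose structure our algorithms do not exploit.

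\begin{thebibliography}{99}\small

\bibitem[Aggarwal et~al.(2011)]{AGKM}
Aggarwal G, Goel G, Karande C, Mehta A (2011) Online vertex-weighted bipartite matching and single-bid budgeted allocations. \emph{Proc. SODA}, 1253--1264.

\bibitem[Bienkowski et~al.(2020)]{BPP}
Bienkowski M, Pacut M, Piecuch K (2020) An optimal algorithm for online multiple knapsack. \emph{Proc. ICALP}. arXiv:2002.04543.

\bibitem[B\"ockenhauer et~al.(2014)]{BKKR}
B\"ockenhauer HJ, Komm D, Kr\'alovi\v{c} R, Rossmanith P (2014) The online knapsack problem: Advice and randomization. \emph{Theoret. Comput. Sci.} 527:61--72.

\bibitem[Buchbinder et~al.(2007)]{BJN}
Buchbinder N, Jain K, Naor J (2007) Online primal-dual algorithms for maximizing ad-auctions revenue. \emph{Proc. ESA}.

\bibitem[Chen et~al.(2024)]{CHS}
Chen Z, Huang Z, Sun E (2024) Stochastic online correlated selection. \emph{Proc. FOCS}. arXiv:2408.12524.

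\bibitem[Cygan et~al.(2016)]{CJS}
Cygan M, Je\.z \L, Sgall J (2016) Online knapsack revisited. \emph{Theory Comput. Systems} 58(1):153--190.

\bibitem[Devanur et~al.(2013)]{DJK}
Devanur NR, Jain K, Kleinberg RD (2013) Randomized primal-dual analysis of RANKING for online bipartite matching. \emph{Proc. SODA}.

\bibitem[Eden et~al.(2021)]{EFFS}
Eden A, Feldman M, Fiat A, Segal K (2021) An economics-based analysis of RANKING for online bipartite matching. \emph{Proc. SOSA}.

\bibitem[Han et~al.(2015)]{HKM}
Han X, Kawase Y, Makino K (2015) Randomized algorithms for online knapsack problems. \emph{Theoret. Comput. Sci.} 562:395--405.

\bibitem[Huang et~al.(2020)]{HZZ}
Huang Z, Zhang Q, Zhang Y (2020) AdWords in a panorama. \emph{Proc. FOCS}. arXiv:2009.04114.

\bibitem[Karp et~al.(1990)]{KVV}
Karp RM, Vazirani UV, Vazirani VV (1990) An optimal algorithm for on-line bipartite matching. \emph{Proc. STOC}, 352--358.

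\bibitem[Ma and Simchi-Levi(2020)]{MS}
Ma W, Simchi-Levi D (2020) Algorithms for online matching, assortment, and pricing with tight weight-dependent competitive ratios. \emph{Oper. Res.} 68(6).

\bibitem[Ma et~al.(2019)]{MSZ}
Ma W, Simchi-Levi D, Zhao J (2019) The competitive ratio of threshold policies for online unit-density knapsack problems. arXiv:1907.08735. Journal version in \emph{Management Science}, doi:10.1287/mnsc.2023.01577. We cite the revised version.

\bibitem[Mehta et~al.(2007)]{MSVV}
Mehta A, Saberi A, Vazirani U, Vazirani V (2007) AdWords and generalized online matching. \emph{J. ACM} 54(5).

\bibitem[Panigrahi and Zhang(2026)]{PZ}
Panigrahi D, Zhang I (2026) The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136.

\bibitem[Udwani(2021)]{Udw}
Udwani R (2021) Adwords with unknown budgets and beyond. arXiv:2110.00504.

\bibitem[Vazirani(2021)]{Vaz}
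Vazirani VV (2021) Towards a practical, budget-oblivious algorithm for the Adwords problem under small bids. arXiv:2107.10777.

\bibitem[Yang et~al.(2024)]{YLWR}
Yang J, Li P, Wierman A, Ren S (2024) Online budgeted matching with general bids. \emph{Proc. NeurIPS}. arXiv:2411.04204.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
For $v\in[3/5,1]$ and $r\in[0,1]$ we have $-1<r\ln v\le0$. Therefore
\begin{equation}\label{eqn:derivs}
\frac{\partial}{\partial r}(rv^r)=v^r(1+r\ln v)>0,
\qquad
\frac{\partial^2}{\partial r^2}(rv^r)=v^r(\ln v)(2+r\ln v)\in[\,2\ln v,\ 0\,].
\end{equation}
Write $D_r=\partial D/\partial r$. By the integral formula in \eqref{eqn:D}, on $[3/5,1]\times[0,1]$ the function $D$ is nondecreasing and concave in $r$, and both $D$ and $D_r$ are nonincreasing in $m$. This proves the second inequality of the lemma.

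For the first inequality, fix $x$. Let $\mu=3/5$ if $x\le3/7$ and $\mu=16/25$ otherwise, so that $m'=\max\{m,\mu\}$. We must show that
\[
G(m,r):=m'x+D(m',r-x)-(1+x)D(m,r)\ \ge\ 0
\]
for $m\in[3/5,1]$ and $r\in[x,1]$.

\medskip\noindent\textbf{Step 1}: $G$ is nondecreasing in $m$.\\
For $m\le\mu$, only the last term depends on $m$, and it is nondecreasing. For $m\ge\mu$ we have $m'=m$, and
\[
\frac{\partial G}{\partial m}=x-(r-x)m^{r-x}+(1+x)\,r\,m^r\ \ge\ 0,
\]
because $rm^r\ge(r-x)m^{r-x}$ by \eqref{eqn:derivs}. Hence $G(m,r)\ge G(3/5,r)$.

\medskip\noindent\textbf{Step 2}: $G(3/5,r)$ is nonincreasing in $r$.\\
Let $L=\ln(5/3)$, and note that $L>1/2$. By \eqref{eqn:derivs},
\begin{align*}
D_r(\tfrac35,r-x)-D_r(\tfrac35,r)&\le x\int_{3/5}^1(-2\ln v)\dd v=x\Big(\frac45-\frac65L\Big)\le\frac x5,\\
D_r(\tfrac35,r)\ge D_r(\tfrac35,1)&=\int_{3/5}^1v(1+\ln v)\dd v=\frac4{25}+\frac9{50}L>\frac14.
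\end{align*}
Since $D_r(\mu,r-x)\le D_r(3/5,r-x)$, it follows that
\[
\frac{\partial}{\partial r}G(\tfrac35,r)=D_r(\mu,r-x)-(1+x)D_r(\tfrac35,r)\le\frac x5-\frac x4\le0.
\]
Hence $G(3/5,r)\ge G(3/5,1)$.

\medskip\noindent\textbf{Step 3}: $G(3/5,1)\ge0$.\\
We have $G(3/5,1)=g_\mu(x)$, where
\[
g_\mu(x)=\mu x+D(\mu,1-x)-\tfrac8{25}(1+x).
\]
For fixed $\mu$, this function is concave on $[0,1]$. It therefore suffices to check $g_{3/5}$ at $0$ and $3/7$, and $g_{16/25}$ at $3/7$ and $1$. Directly, $g_{3/5}(0)=g_{16/25}(1)=0$. Using $D(\mu,4/7)=\frac4{11}(1-\mu^{11/7})$, we also find
\[
g_{3/5}\big(\tfrac37\big)=\frac4{11}\Big[\frac9{20}-\Big(\frac35\Big)^{11/7}\Big],
\qquad
g_{16/25}\big(\tfrac37\big)=\frac4{11}\Big[\frac{87}{175}-\Big(\frac{16}{25}\Big)^{11/7}\Big].
\]
Both values are positive, because
\[
(3/5)^{11}<0.0037<(9/20)^7
\qquad\text{and}\qquad
(16/25)^{11}<0.0074<(87/175)^7.\qedhere
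\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Define the \emph{profit} $P_{tj}$ as follows. If $j$ wins item $t$, then $P_{tj}$ is the size packed into $j$ at time $t$, which is $s_{tj}$ or $0$, minus $\pi_t$. If $j$ does not win, then $P_{tj}=0$. An item with no winner has price $0$, so
\begin{equation}\label{eqn:split}
\ALG(S)=\sum_t\bE[\pi_t]+\sum_j\sum_t\bE[P_{tj}].
\end{equation}

Fix a knapsack $j$ and the seeds of all other knapsacks. The \emph{$y$-run} is the execution of the algorithm with $Y_j=y$, and the \emph{reference run} is the $0$-run. In the reference run $j$ bids $0$ on every oversized item, so it never retires. For $t\in[T+1]$, let $(p^t,u^t,r^t)$ be the values of $(p_j,u_j,r_j)$ in the reference run after $t-1$ items have been processed. Let $\pi_t^\circ$ be the price of item $t$ in that run, and put
\[
d^t=D(p^t/u^t,r^t),\qquad w^t=u^t\,d^t.
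\]
Superscripts $t$ denote time. Note that $w^1=D(3/5,1)=8/25$.

By the \emph{state} of the algorithm we mean the triples $(p_k,u_k,r_k)$ of all knapsacks $k$, together with the set of retired knapsacks. The state does not include the actual contents of the knapsacks, which no bid or update depends on.

\begin{lemma}\label{lem:couple}
For every $t\in[T]$ the following hold.
\begin{enumerate}
\item[(a)] If $y<u^{t+1}$, then the $y$-run and the reference run have the same prices, winners, and states up to and including the processing of item $t$.
\item[(b)] If $u^{t+1}<y<u^t$, then in the $y$-run $j$ wins item $t$ at price $s_{tj}D(p^t/y,r^t)$, packs it, and retires.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
We use induction on $t$. Let $y<u^t$. By part (a) for $t-1$, or by initialization if $t=1$, the two runs have the same state when item $t$ arrives. So every knapsack other than $j$ places the same bid in both runs. The new state is determined by the old state, the item, the price, and the winner. For (a), it thus suffices to show that the price and the winner agree.

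If the item is regular for $j$, then $u^{t+1}=u^t$ and the bid of $j$ does not depend on its seed. So (a) holds and (b) is vacuous. The same is true if the item is oversized and $r^t=0$, since then $j$ bids $0$ for every seed.

Suppose now that the item is oversized and $r^t>0$. The bid $b(y)$ of $j$ is $0$ for $y\le p^t$. For $y\ge p^t$ it equals $s_{tj}D(p^t/y,r^t)$, which is strictly increasing in $y$. Since $b(0)=0$, the price $\pi_t^\circ$ is the highest bid of the other knapsacks, or $0$ if there are none. By Step~5 of the algorithm, $u^{t+1}$ is the largest $y\in[p^t,u^t]$ with $b(y)\le\pi_t^\circ$.

If $y<u^{t+1}$, then either $b(y)=0$ or $b(y)<b(u^{t+1})\le\pi_t^\circ$. In both cases the price and the winner are those of the reference run, which proves (a). If $u^{t+1}<y<u^t$, then $b(y)>\pi_t^\circ$. So $j$ wins at price $b(y)$, and Step~4 gives (b).
\end{proof}

Write $\bE_j$ for the expectation over $Y_j$ alone.

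\begin{lemma}\label{lem:potential}
For every $t\in[T]$,
\[
\bE_j[P_{tj}]\ \ge\ B_j\,(w^t-w^{t+1})\ \ge\ 0
\qquad\text{and}\qquad
\bE_j[\pi_t]\ \ge\ s_{tj}\,w^{t+1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Apart from finitely many values, every $y>u^t$ lies in an interval $(u^{\tau+1},u^\tau)$ with $\tau<t$. For such a seed, $j$ has retired before item $t$ by Lemma~\ref{lem:couple}(b), so $P_{tj}=0$. Thus only the seeds $y<u^t$ contribute to the expected profit.

Prices are nonnegative, so Lemma~\ref{lem:couple}(a) gives $\bE_j[\pi_t]\ge u^{t+1}\pi_t^\circ$. The price bound therefore follows once we show that
\begin{equation}\label{eqn:price}
\pi_t^\circ\ \ge\ s_{tj}\,d^{t+1}.
\end{equation}
We distinguish three cases, according to what happens in the reference run.

\medskip\noindent\textbf{Case 1}: The item is regular for $j$, and $j$ does not win.\\
The triple of $j$ is unchanged, so $w^{t+1}=w^t$. By Lemma~\ref{lem:couple}(a), $P_{tj}=0$ for all $y<u^t$. The price is at least the bid of $j$, which is $s_{tj}d^t=s_{tj}d^{t+1}$. This gives \eqref{eqn:price}.

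\medskip\noindent\textbf{Case 2}: The item is regular for $j$, and $j$ wins.\\
Here $u^{t+1}=u^t$ and $r^{t+1}=r^t-x_{tj}$. The ratios $m=p^t/u^t$ and $m'=p^{t+1}/u^t$ are related as in Lemma~\ref{lem:step}, with $x=x_{tj}$. For every $y<u^t$, knapsack $j$ wins at price $s_{tj}d^t$, and it packs the item exactly when $y\le p^{t+1}$. By Lemma~\ref{lem:step},
\[
\bE_j[P_{tj}]=s_{tj}\big(p^{t+1}-u^td^t\big)=B_j\,u^t\,(m'-d^t)\,x_{tj}\ \ge\ B_j\,u^t\,(d^t-d^{t+1})\ \ge\ 0.
\]
We have $u^t(d^t-d^{t+1})=w^t-w^{t+1}$, which proves the profit bound. Also $\pi_t^\circ=s_{tj}d^t\ge s_{tj}d^{t+1}$, which gives \eqref{eqn:price}.

\medskip\noindent\textbf{Case 3}: The item is oversized for $j$.\\
Here $p^{t+1}=p^t$, $r^{t+1}=r^t$, and $s_{tj}>B_jr^t$. By Lemma~\ref{lem:couple}, the seeds below $u^{t+1}$ do not win, while the seeds in $(u^{t+1},u^t)$ win and pack the item. Since $D\le1$,
\[
\bE_j[P_{tj}]=\int_{u^{t+1}}^{u^t}s_{tj}\big(1-D(p^t/y,r^t)\big)\dd y\ \ge\ B_j\int_{u^{t+1}}^{u^t}r^t\big(1-D(p^t/y,r^t)\big)\dd y\ \ge\ 0.
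\]
By \eqref{eqn:ode}, the last integral equals $w^t-w^{t+1}$. Finally, \eqref{eqn:price} holds by the choice of $u^{t+1}$ in Step~5 of the algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha_t=\bE[\pi_t]\ge0$ and $\beta_j=\sum_t\bE[P_{tj}]$. Fix $j$ and the seeds of the other knapsacks. By Lemma~\ref{lem:potential}, the sequence $w^t$ is nonincreasing, and
\[
\sum_{\tau}\bE_j[P_{\tau j}]\ \ge\ B_j\Big(\frac8{25}-w^{T+1}\Big)\ \ge\ 0,
\qquad
\bE_j[\pi_t]\ \ge\ s_{tj}\,w^{T+1}\quad\text{for all }t\in[T].
\]
Multiply the first bound by $s_{tj}/B_j$ and add the second, so that $w^{T+1}$ cancels. Averaging over the other seeds gives $\beta_j\ge0$ and
\[
\alpha_t+\frac{s_{tj}}{B_j}\,\beta_j\ \ge\ \frac8{25}\,s_{tj}\qquad\text{for all $t$ and $j$.}
\]
By \eqref{eqn:split} and Lemma~\ref{lem:dual}, $\ALG(S)=\sum_t\alpha_t+\sum_j\beta_j\ge\frac8{25}\LP(S)$.
\end{proof}

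\section{Proof of Lemma~\ref{lem:triangle}}\label{app:triangle}

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
Let $A_i$ be the expected number of free knapsacks in groups $\sigma(i),\dots,\sigma(n)$ at the start of round $i$, so that $A_1=A$. Let $X_i\in[0,h]$ be the expected number of items accepted in round $i$. Since $q>1/2$, each accepted item uses up one free knapsack.

Condition on the algorithm's random choices and on all items through round $i$. Then $\sigma(i)$ is uniform among the $n-i+1$ groups that were compatible with round $i$. Therefore
\[
\frac{A_{i+1}}{n-i}=\frac{A_i-X_i}{n-i+1}\quad\text{for }i<n,
\qquad\text{and}\qquad X_n\le A_n.
\]
Summing these relations yields $\sum_iX_i/(n-i+1)\le A/n$.

Let $f(v)=\max\{0,1-\lambda/v\}$, which is nondecreasing and at most $1$ on $(0,1]$. Then
\begin{align*}
\sum_{i=1}^nX_i
&\le\lambda A+\sum_{i=1}^nX_i\Big(1-\frac{\lambda n}{n-i+1}\Big)\\
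&\le\lambda A+h\sum_{k=1}^nf(k/n)
\ \le\ \lambda A+hn\int_0^1f(v)\dd v+h.
\end{align*}
The integral equals $1-\lambda+\lambda\ln\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:copies}}\label{app:copies}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
Let group $g$ consist of $K_g\ge K$ knapsacks of capacity $B_g$, and put $C_g=K_gB_g$.

We first check that the chosen group can take the item. Suppose the item fits in none of its knapsacks. Then none of them is empty. Any two of them have combined load greater than $B_g$, because an item in the higher-indexed one did not fit in the lower-indexed one. Averaging over all pairs gives $\ell_g>1/2$. But then $\phi(\ell_g)=0$, and the item would not have been sent to $g$.

Let $\alpha_t=\max_gs_{tg}\phi(\ell_g)$, evaluated when item $t$ arrives. Let $\gamma_g$ be the sum of $s_{tg}-\alpha_t$ over the items packed into group $g$. Then $\ALG(S)=\sum_t\alpha_t+\sum_g\gamma_g$.

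Suppose item $t$ is packed into $g$ when $\ell_g=\ell$. Then $\ell<1/2$, and $\ell_g$ increases by $\delta=s_{tg}/C_g\le1/K$. Hence
\[
s_{tg}-\alpha_t=C_g\,\delta\,e^{\ell-1/2}\ \ge\ e^{-1/K}\,C_g\int_\ell^{\ell+\delta}e^{v-1/2}\dd v.
\]
Let $\ell^*$ be the final value of $\ell_g$. Summing over items gives $\gamma_g/C_g\ge e^{-1/K}(e^{\ell^*-1/2}-e^{-1/2})$. Since $\phi$ is nonincreasing, we also have $\alpha_t\ge s_{tg}\phi(\ell^*)$ for every $t$.

Put $\beta_j=\gamma_g/K_g\ge0$ for each knapsack $j$ in group $g$, so that $\beta_j/B_j=\gamma_g/C_g$. Then
\[
\alpha_t+\frac{s_{tj}}{B_j}\,\beta_j
\ \ge\ e^{-1/K}s_{tj}\big(\phi(\ell^*)+e^{\ell^*-1/2}-e^{-1/2}\big)
\ \ge\ e^{-1/K}\big(1-e^{-1/2}\big)\,s_{tj}.
\]
Lemma~\ref{lem:dual} gives the stated guarantee. The limit as $K\to\infty$ follows by combining it with Theorem~\ref{thm:ubfrac}.
\end{proof}

\end{document}
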